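\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CP}{{\bf C}P^{n-1}}
\newcommand{\dE}{\delta{\cal E}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Convergent Trans-series for Integrable\\ Asymptotically-free Field Theories}\\
\vspace{.3in}
{\bf Abstract}
\end{center}
{\small The ground-state energy of an integrable asymptotically-free theory in an
external field $h$ has a formal trans-series, whose first terms fix the mass gap.
That this trans-series sums to the solution of the Bethe Ansatz equation has so far
been assumed and tested numerically. A proof is given here for six families of
models. Every series involved is laterally Borel summable, and at large $h$ the
sum over non-perturbative sectors converges to the exact answer. The energy is also
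expressed through seven Fredholm determinants. In all these models except the O(3)
sigma model, the trans-series of the determinants are shown to converge for every
$h$ above threshold.}

\section{INTRODUCTION}

Two-dimensional theories which are both integrable and asymptotically free offer a
rare chance to compare perturbation theory with an exact answer. The standard
observable is the change $\dE(h)$ in the ground-state energy density when a
conserved charge is given a chemical potential $h$. For suitable charges the
Thermodynamic Bethe Ansatz (TBA) gives
\begin{equation}\label{tba}
\begin{gathered}
\epsilon(\theta)-\int_{-B}^{B}K(\theta-\theta')\epsilon(\theta')\,d\theta'
=m\cosh\theta-h,\qquad \epsilon(\pm B)=0,\\
\dE(h)=\frac{m}{2\pi}\int_{-B}^{B}\epsilon(\theta)\cosh\theta\,d\theta ,
\end{gathered}
\end{equation}
where $m$ is the particle mass, $B$ is the Fermi rapidity and $K$ is fixed by the
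S-matrix. The first few terms at large $h$ determine the ratio $m/\Lambda$
\cite{HMN,FNW,BNNW}. Evans and Hollowood \cite{EH} gave a unified account of this
calculation for six families of models. Their general formula for $\dE/h^2$ stops
at an error of order $\ln\ln(h/m)/\ln(h/m)$.

Much more has been found since. Volin \cite{Vol} showed how to generate the whole
perturbative series, and its divergence was studied in \cite{MR,ABBH}. Mari\~no,
Miravitllas and Reis \cite{MMR} obtained the leading exponentially small
corrections by extending a contour argument of Zamolodchikov \cite{Zam}. Bajnok,
Balog and Vona \cite{BBV1,BBV2} then constructed the complete trans-series.

These constructions are formal in one essential respect. That lateral Borel
summation gives back the solution of (\ref{tba}) is stated as an assumption in
\cite{BBV1}. Apart from large-$n$ calculations \cite{DMSS}, the evidence for it is
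numerical, as is the evidence that the sum over exponentials converges
\cite{BBV2}. In this paper we shall prove both statements. We shall also find a
form of the expansion which holds all the way down to $h=m$.

In the models of interest, the Fourier transform of $\delta(\theta)-K(\theta)$ is
$\hat R(\omega)=r(|\omega|)$ with
\begin{equation}\label{class}
r(\omega)=\prod_j\left(1-e^{-2\pi p_j\omega}\right)^{q_j},\qquad
s\equiv\tfrac12\sum_jq_j\in\{0,\tfrac12\},\qquad a\equiv\sum_jq_jp_j .
\end{equation}
The product is finite, the $p_j$ are positive rationals and the $q_j$ are integers.
We assume nothing else about $K$. Choose $d>0$ so that $1$ and every $1/p_j$ are
integer multiples of $d$, and put
\[
G(\xi)=\prod_j\left[\frac{\Gamma(1+p_j\xi)}{\sqrt{2\pi p_j\xi}}
\Big(\frac{e}{p_j\xi}\Big)^{p_j\xi}\right]^{q_j}\equiv\xi^{-s-a\xi}g(\xi),
\qquad k=g(0).
\]
The function $g$ is meromorphic, with zeros and poles only on the negative axis.
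The reflection formula gives $1/\hat R(\omega)=G(i\omega)G(-i\omega)$. Stirling's
formula gives $G\to1$ at infinity in closed subsectors of $|\arg\xi|<\pi$.

We use two inverse couplings $t$ and $x$, defined by
\begin{equation}\label{tx}
B=t-a\ln t,\qquad x-(a+s)\ln x=\ln\frac{2k(\pi/2)^s\,h}{G(1)\,m},
\end{equation}
taking the larger root if there are two. The lateral Borel sum of a formal series
$F=\sum_jF_jt^{-j}$ is
\begin{equation}\label{borel}
{\cal S}F(t)=F_0+\int_0^{e^{i\alpha}\infty}e^{-tz}\hat F(z)\,dz,\qquad
\hat F(z)=\sum_{j\ge0}\frac{F_{j+1}}{j!}z^j,
\end{equation}
with $\alpha>0$ small. Our results are as follows.

\medskip\noindent
{\bf (A)} {\it There are formal series $e_{\ell ij}$ such that, for all sufficiently
large $h$,
\begin{equation}\label{A}
\dE(h)=-\frac{k^2h^2}{2\pi}\Big(\frac{\pi x}{2}\Big)^{2s}
\sum_{\ell=0}^\infty\left(x^{2a}e^{-2x}\right)^{\ell d}
\sum_{i,j}x^i(\ln x)^j\,{\cal S}e_{\ell ij}(x).
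\end{equation}
The inner sums are finite and all the Borel integrals converge. The $\ell$th term
is bounded by $Ce^{-\ell dx}$, with $C$ independent of $\ell$ and $x$. The term
$\ell=0$ consists of one real series, whose Borel transform is analytic near the
origin and off the real axis.}

\medskip\noindent
{\bf (B)} {\it The quantities $h$ and $\dE$ are given by the formulas
(\ref{final}) below in terms of seven Fredholm determinants $T$. Each has an
expansion
\begin{equation}\label{B}
T=\sum_{\ell=0}^\infty e^{-2\ell dB}\sum_jB^j\,{\cal S}T_{\ell j}(t)
\end{equation}
with finite inner sums. If $a\le0$, then for every $B>0$, and so for every $h>m$,
the Borel integrals converge, the sum over $\ell$ converges absolutely, and
(\ref{B}) is an equality. If $a>0$ this holds for sufficiently large $B$.}

\medskip
Complex conjugation gives the corresponding statements for $\alpha<0$. These are
theorems about equation (\ref{tba}), which we take as given. We do not prove that
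the Borel transforms continue along the real axis, nor that (\ref{A}) itself
converges for all $h>m$.

In the next section we turn (\ref{tba}) into an equation of Marchenko type and
solve it by determinants. Section 3 completes the proofs. We then list the models
covered and work through an example.

\section{THE TBA EQUATION AND ITS DETERMINANTS}

When $s=\frac12$ the usual Wiener-Hopf equation involves an operator which is
neither compact nor small at large $B$. We remove this difficulty by expanding
around Bessel functions, as one does for higher partial waves in inverse scattering
\cite{AM}. The use of inverse scattering to expand Fredholm determinants goes back
to Dyson \cite{Dys}. Trans-series for related determinants appear in \cite{BBK}.

\subsection{Reduction to one entire function}

The kernel $K$ is even, smooth and $O(\theta^{-2})$. Let $R_B$ be the operator on
the left of (\ref{tba}). It is the identity plus a compact operator on $L^2(-B,B)$,
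and it is injective because $\hat R>0$ for $\omega\neq0$. It is therefore
invertible. Following Krein \cite{Kre}, define
\[
\gamma=R_B^{-1}K(\cdot-B),\qquad
E(\xi)=e^{\xi B}+\int_{-B}^B\gamma(\theta)e^{\xi\theta}d\theta ,
\]
and let $\chi_\eta(\xi)=\frac12[E(\xi)+\eta E(-\xi)]$ for $\eta=\pm$.

Put $\rho_\xi=R_B^{-1}e^{\xi\theta}$. The symmetry of $R_B$ gives
$\rho_\xi(\pm B)=E(\pm\xi)$. Differentiating the equation for $\rho_\xi$ then gives
$\rho_\xi'=\xi\rho_\xi-E(\xi)\gamma(\theta)+E(-\xi)\gamma(-\theta)$. On integrating
this against $e^{\lambda\theta}$ we find
\begin{equation}\label{cd}
(\xi+\lambda)\int_{-B}^Be^{\lambda\theta}\rho_\xi\,d\theta
=E(\xi)E(\lambda)-E(-\xi)E(-\lambda).
\end{equation}
Since $\epsilon(\pm B)=0$, we have $R_B\epsilon'=m\sinh\theta$ and
$\dE=-(m/2\pi)\int\epsilon'\sinh\theta\,d\theta$. The boundary condition and
(\ref{cd}) thus give
\begin{equation}\label{hE}
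hE(0)=m\chi_+(1),\qquad
\dE=-\frac{m^2}{2\pi}\left(\chi_+\chi_--\chi_+\chi_-'+\chi_-\chi_+'\right)\Big|_{\xi=1}.
\end{equation}
Equivalent relations can be found in \cite{BBV2}.

Extend $\gamma$ by zero, let $\delta_B$ be the delta function at $B$, and put
$V=K*(\delta_B+\gamma)\in L^1$. Then $\gamma-V$ vanishes on $(-B,B)$ and equals $-V$
outside. Taking Fourier transforms, we obtain for imaginary $\xi=i\omega$
\begin{equation}\label{wh}
2\hat R(\omega)\chi_\eta(\xi)=e^{\xi B}u_\eta(-\xi)+\eta e^{-\xi B}u_\eta(\xi),
\end{equation}
where
\[
u_\eta(\xi)=1-\int_0^\infty e^{-\xi\theta}\left[V(B+\theta)+\eta V(-B-\theta)\right]d\theta .
\]
The function $u_\eta$ is analytic for $\re\xi>0$. It is continuous and bounded in
the closed half-plane, where it tends to $1$ at infinity.

The combination $e^{-\xi B}(\chi_+u_-+\chi_-u_+)$ is also bounded there, and
(\ref{wh}) shows that it is even on the imaginary axis. It therefore extends to a
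bounded entire function, equal to its limit $1$ as $\xi\to+\infty$. At $\xi=0$ this
says
\begin{equation}\label{E0}
E(0)\,u_-(0)=1 .
\end{equation}
So (\ref{hE}) defines a continuous function $h(B)$ for all $B>0$, with $h\to m$ as
$B\to0$. We shall see that $h\to\infty$ as $B\to\infty$, so every $h>m$ is reached.

\subsection{The Marchenko equation}

In the rest of this section $t>0$ is arbitrary, and the label $\eta$ is often
suppressed. Define $f(\xi)=e^{-\xi t}G(\xi)u(\xi)$ and
\begin{equation}\label{sigma}
\sigma_\pm(\lambda)=\frac{e^{-2(B-t)\lambda}}{r(\mp i\lambda)G(\lambda)^2}
=e^{-2(B-t)\lambda}\,e^{\pm i\pi(s-a\lambda)}\lambda^{2a\lambda}\,
\frac{g(-\lambda)}{g(\lambda)} .
\end{equation}
On the half-axes $\lambda\in\pm i{\bf R}_+$, equation (\ref{wh}) becomes
\begin{equation}\label{jump}
\Psi(\lambda)\equiv2e^{-(B-t)\lambda}\frac{\chi(\lambda)}{G(\lambda)}
=f(-\lambda)+\eta\,\sigma_\pm(\lambda)f(\lambda).
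\end{equation}
The poles of $\sigma_\pm$ in $|\arg\lambda|<\pi$ lie among the points $ld$,
$l=1,2,\ldots$. The function $r(\mp i\lambda)$ is periodic in $\re\lambda$. Hence,
in closed subsectors and at any fixed distance from these points,
\begin{equation}\label{sbound}
|\sigma_\pm(\lambda)|\le C\,|e^{-2(B-t)\lambda}|\,e^{2\pi|a||\im\lambda|}.
\end{equation}
The last factor can be omitted when $\pm\im\lambda\ge0$.

Now let $\nu=s-\eta/2$ and introduce
\[
\phi(z)=\sqrt{2z/\pi}\,K_\nu(z),\qquad \psi(z)=\sqrt{2\pi z}\,I_\nu(z).
\]
For $s=0$ we simply have $\phi=e^{-z}$. In general $\phi\sim e^{-z}$ at infinity,
while $\phi,z\phi'=O(z^{-s})$ and $\psi,z\psi'=O(z^s)$ at the origin. The standard
connection and Wronskian formulas \cite{Olv} read
\begin{equation}\label{conn}
\phi(e^{\mp i\pi}z)+\eta e^{\pm i\pi s}\phi(z)=\psi(z),\qquad \phi\psi'-\phi'\psi=2 .
\end{equation}
Our kernel is
\begin{equation}\label{L}
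L(\lambda,\xi)=\int_t^\infty\phi(\lambda u)\phi(\xi u)\,du
=\frac{\lambda\phi'(\lambda t)\phi(\xi t)-\xi\phi(\lambda t)\phi'(\xi t)}{\xi^2-\lambda^2},
\end{equation}
where the second form supplies the analytic continuation. Let $\tilde L$ be the
second form with $\phi(\lambda t),\phi'(\lambda t)$ replaced by
$\psi(\lambda t),\psi'(\lambda t)$. By (\ref{conn}),
$\tilde L(\lambda,\xi)=L(-\lambda,\xi)+\eta e^{\pm i\pi s}L(\lambda,\xi)$ on the two
half-axes, and $\tilde L$ has a pole of residue $-1$ at $\lambda=\xi$.

Fix $\re\xi>0$. Write $\langle F\rangle$ for the symmetric limit of
$\int F\,d\lambda/2\pi i$ taken up the imaginary axis. The functions $\Psi L$ and
$f\tilde L$ are bounded at $\lambda=0$. On large right-hand semicircles,
$\lambda\Psi L$ and $\lambda f\tilde L$ are bounded, and in every interior direction
they tend to $\phi(\xi t)$ and $-\phi(\xi t)$ respectively. Closing the contour gives
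\[
\langle\Psi L\rangle=\tfrac12\phi(\xi t),\qquad
\langle f\tilde L\rangle=f(\xi)-\tfrac12\phi(\xi t).
\]
Subtract these and insert (\ref{jump}). The difference
$f(-\lambda)L(\lambda,\xi)-f(\lambda)L(-\lambda,\xi)$ is odd and drops out, leaving
\[
f(\xi)=\phi(\xi t)-\eta\left\langle(\sigma_\pm-e^{\pm i\pi s})\,f\,L\right\rangle .
\]
Each half of this integral converges at the origin, because
$\sigma_\pm-e^{\pm i\pi s}=O(\lambda\ln\lambda)$.

We next tilt the contour, as in \cite{MMR}. Choose $0<\alpha<\pi/4$ with
\begin{equation}\label{angle}
B\cos\alpha>\pi|a|\sin\alpha .
\end{equation}
Jordan's lemma lets us turn the two half-axes onto the rays $\arg\lambda=\pm\alpha$.
By (\ref{sbound}) and (\ref{angle}), the lower ray can then be moved onto the upper
one, using arcs of radius $(l+\frac12)d$ and collecting the poles on the way. The
result is
\begin{equation}\label{mar}
f(\xi)+\eta\int L(\lambda,\xi)f(\lambda)\,d\mu(\lambda)=\phi(\xi t).
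\end{equation}
The measure $\mu$ lives on the ray $\arg\lambda=\alpha$ and on anticlockwise circles
about the points $ld$, with a common radius of at most $\frac13d\sin\alpha$:
\begin{equation}\label{mu}
d\mu=\frac{\sigma_+-\sigma_--2i\sin\pi s}{2\pi i}\,d\lambda\quad\hbox{(ray)},\qquad
d\mu=-\frac{\sigma_-}{2\pi i}\,d\lambda\quad\hbox{(circles)}.
\end{equation}

It remains to recover the quantities in (\ref{hE}). Take (\ref{jump}) at a point
$\xi$ of the lower half-axis, and use (\ref{mar}) to express $f(e^{i\pi}\xi)$.
Continue the resulting identity through the fourth quadrant into the circle about
$1$. Since $L(\lambda,e^{i\pi}\xi)$ has residue $1$ at $\lambda=\xi$, the term
$\eta\sigma_-f$ is absorbed by that circle. For $\xi$ inside it we obtain
\begin{equation}\label{Y}
Y_\eta(\xi)\equiv\frac{2e^{-\xi B}\chi_\eta(\xi)}{G(\xi)}
=e^{-\xi t}\Big[\phi(e^{i\pi}\xi t)-\eta\int L(\lambda,e^{i\pi}\xi)f(\lambda)\,d\mu\Big].
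\end{equation}

To find $u_-(0)$, take $\eta=-$ in (\ref{mar}), multiply by $\xi^s$ and let
$\xi\downarrow0$. The function $z^s\phi_-(z)$ is bounded for $z>0$ and tends to
$(2/\pi)^s$ at the origin. The integrand is therefore dominated by
$C\ln^2|\lambda|$ near $\lambda=0$. Using
$\int_t^\infty u^{-s}\phi_-(\lambda u)du=t^{-s}\phi_+(\lambda t)/\lambda$, we get
\begin{equation}\label{Z}
Z\equiv k\Big(\frac{\pi t}{2}\Big)^su_-(0)
=1+\int\frac{\phi_+(\lambda t)}{\lambda}f_-(\lambda)\,d\mu .
\end{equation}
With $Y_\pm$ and $Y_\pm'$ evaluated at $\xi=1$, equations (\ref{hE}) and (\ref{E0})
become
\begin{equation}\label{final}
\frac hm=\frac{G(1)e^B\,Y_+Z}{2k(\pi t/2)^s},\qquad
\dE=-\frac{m^2G(1)^2e^{2B}}{8\pi}\,\Omega ,
\end{equation}
where $\Omega=Y_+Y_--Y_+Y_-'+Y_-Y_+'$.

\subsection{Solution by determinants}

Each of the five numbers $Y_\pm,Y'_\pm,Z$ has the form $X_0-\eta\int Xf\,d\mu$, with
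$X_0$ and $X(\lambda)$ read off from (\ref{Y}) and (\ref{Z}). To such a pair we
attach the bordered Fredholm series
\begin{equation}\label{T}
T=\sum_{N=0}^\infty\frac{\eta^N}{N!}\int
\det\begin{pmatrix}X_0&X(\lambda_j)\\ \phi(\lambda_it)&L(\lambda_i,\lambda_j)\end{pmatrix}
\prod_{i=1}^Nd\mu(\lambda_i).
\end{equation}
The choice $X_0=1$, $X=0$ gives the ordinary Fredholm determinants $\tau_\pm$ of
(\ref{mar}). These make up the seven determinants of statement (B).

To see that (\ref{T}) converges, set
\[
P_1(y)=(1+|y|^{-2/3})e^{-\re y},\qquad P_2(y)=(1+|y|^{-1})e^{-\re y}.
\]
The Cauchy-Schwarz inequality in (\ref{L}) gives
$|L(\lambda,\lambda')|\le CtP_1(\lambda t)P_1(\lambda't)$ on the contour. Moreover
$\phi(\lambda t)$ and $f(\lambda)$ are $O(P_1(\lambda t))$, and $X(\lambda)$ is
$O(P_2(\lambda t))$. The integral
\[
J=t\int P_1(\lambda t)P_2(\lambda t)\,|d\mu|
\]
is finite: the density of $\mu$ is $O(\lambda\ln\lambda)$ at the origin, and
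(\ref{sbound}) and (\ref{angle}) give exponential decay along both the ray and the
sequence of circles. By Hadamard's inequality, the $N$th term of (\ref{T}), with
absolute values inside the integral, is at most
\begin{equation}\label{had}
C'(N+1)^{(N+1)/2}(CJ)^N/N! .
\end{equation}
Thus (\ref{T}) converges absolutely for every $B>0$ and may be rearranged freely.

After division by the weights, (\ref{mar}) has a bounded kernel and a finite
measure. Fredholm's form of Cramer's rule \cite{Smi} therefore applies, and states
that any solution $f=O(P_1)$ obeys
\begin{equation}\label{cramer}
T=\tau\Big(X_0-\eta\int Xf\,d\mu\Big).
\end{equation}

Finally, $\tau$ never vanishes. Let $t$ increase with $B-t$ fixed, so that $\mu$
does not change. Since $\partial_tL=-\phi(\lambda t)\phi(\xi t)$, the derivative
$\partial_t\tau$ is the series (\ref{T}) with $X_0=0$ and $X=\phi(\lambda t)$. Then
(\ref{cramer}) gives $\partial_t\tau=-\eta\tau\int\phi f\,d\mu$. The integral is
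locally bounded in $t$, because $f$ was constructed from $R_B^{-1}$. A zero of
$\tau$ would thus persist for all larger $t$. But $J=O(t^{-1}\ln t)$ in this limit,
so $\tau\to1$. Hence each of $Y_\pm,Y_\pm',Z$ equals a ratio $T/\tau_\pm$ for all
$B>0$.

\section{BOREL SUMMATION}

From now on $B=t-a\ln t$. As in \cite{BBV1}, this choice removes the logarithms from
perturbation theory. Call a function $F(t)$ {\it summable\/} if, in each closed
subsector of $-3\pi/2<\arg t<\pi/2$ and for large $|t|$, it is analytic and satisfies
\begin{equation}\label{gev}
\Big|F(t)-\sum_{j<N}F_jt^{-j}\Big|\le CA^NN!\,|t|^{-N}\qquad\hbox{for all }N\ge0 .
\end{equation}
We need three standard facts; for the first two see \cite{Sau}.

(a) By Watson's theorem, $\hat F$ is then analytic near $0$ and in the upper
half-plane, and $F$ equals the Borel sum (\ref{borel}) when $\re(e^{i\alpha}t)$ is
large.

(b) Summable functions are closed under sums, products, differentiation and
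substitution into convergent power series. They are also closed under changes of
variable $t\mapsto t+F(t)$ with $F$ summable, and under the inverse changes.

(c) If $F$ is in addition analytic on the closed half-plane
$\re(e^{i\alpha}t)\ge c>0$, then (\ref{borel}) converges to $F$ throughout its
interior. Indeed, Laplace inversion of $F-F_0-F_1/t=O(t^{-2})$ along the boundary
gives $\hat F(z)=O(e^{c|z|})$ on the ray $\arg z=\alpha$.

\subsection{The individual terms}

Split each integral in (\ref{T}) into ray and circles. Fix the variables which lie
on circles, say $\kappa_1,\ldots,\kappa_p$, and extract a factor $e^{-\kappa_it}$
from the row and from the column of each. Let $D(t;\kappa)$ be the sum over the
remaining ray variables. We shall show that $D$ is summable, uniformly for the
$\kappa_i$ on their circles. The estimates are also uniform for $\xi$ near $1$, so
they extend to $Y'$ by Cauchy's formula.

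Put $y=\lambda t$ and $v=1/t$. On the ray we have $d\mu=vW\,dy$, where by
(\ref{sigma})
\begin{equation}\label{W}
W=\frac1\pi\left[y^{2avy}\,\frac{g(-vy)}{g(vy)}\,\sin\pi(s-avy)-\sin\pi s\right].
\end{equation}
Let $t$ range over a narrow closed subsector of $-3\pi/2<\arg t<\pi/2$. We can
choose a fixed $y$-ray with $|\arg y|<\pi/2$ and $0<\arg(vy)<\pi$. By Cauchy's
theorem, different choices continue one another analytically. We shrink the circles
so that they stay away from $\pm vy$, and so that $\kappa_it$ and $e^{i\pi}\xi t$
lie in a closed subsector of $|\arg z|<3\pi/2$. This changes no residue.

Absorb $vW$ into the ray columns. Regard the whole bordered kernel $M(t)$ as an
element of the Banach space of continuous kernels bounded by a row weight times a
column weight. The weights are
\[
(1+|y|^{-2/3})e^{-\re y/2}\ \hbox{ for ray rows},\qquad
(1+|y|^{-1/4})e^{-\re y/2}\ \hbox{ for ray columns},
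\]
and $1$ for the others. The product of the two ray weights is integrable. By
Hadamard's inequality, $D=\Phi(M(t))$, where $\Phi$ is an entire function on this
space which is bounded on bounded sets.

By (\ref{L}), every entry of $M$ is a finite sum of products of three kinds of
factor.

The first kind are independent of $t$. They are
$\int_1^\infty\phi(yu)\phi(y'u)du$, $\phi(y)$, $y\phi'(y)$ and, in columns only,
$\phi_+(y)/y$. In a ray column we multiply them by $y(1+|\ln y|)$. They are bounded
by the weights, with a factor $e^{-\re y/4}$ to spare in each variable.

The second kind are independent of $y$. They are $v$, and $e^z\phi(z)$ or
$e^z\phi'(z)$ at $z=\kappa_it$ or $e^{i\pi}\xi t$, with coefficients rational in
$\kappa_i$ and $\xi$. They obey (\ref{gev}) by the remainder bounds for Hankel's
expansion in $|\arg z|<3\pi/2$ \cite{Olv}. The singularity of (\ref{L}) at
$\kappa_i=\kappa_j$ is removable, so the maximum principle makes these bounds
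uniform.

The third kind are $W/[y(1+|\ln y|)]$, $(\kappa_i^2-v^2y^2)^{-1}$ and
$(\xi^2-v^2y^2)^{-1}$. Each is analytic in $v$ on a disc of radius $R=c/(1+|y|)$,
where it is bounded by a power of $1+|y|$. Given $\varepsilon>0$, each is also
bounded by $Ce^{\varepsilon|y|}$ in the sector, once $|t|$ exceeds some $t_*$. For
$W$ this follows from (\ref{W}) when $|y|\le1$ and from (\ref{sbound}) otherwise.
Note that $t_*$ does not depend on which circles were chosen. The Taylor remainder
after $N$ terms is then at most
\begin{equation}\label{rem}
Ce^{\varepsilon|y|}(2|v|/R)^N
\end{equation}
throughout the sector. For $|v|\le R/2$ this is Cauchy's estimate. For $|v|>R/2$ we
bound the function and its Taylor polynomial separately. Since
$(1+|y|)^N\le N!\,\varepsilon^{-N}e^{\varepsilon(1+|y|)}$, we obtain (\ref{gev}) with
an extra factor $e^{2\varepsilon|y|}$. For small $\varepsilon$ the spare exponential
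absorbs it.

It follows that $M(t)$ obeys (\ref{gev}) in norm. Let $M_N(v)$ be its $N$-term
partial sum. On the disc $|v|\le1/(2AN)$ this is bounded independently of $N$, and
hence so is the analytic function $\Phi(M_N(v))$. Where the disc meets the sector,
$|\Phi(M)-\Phi(M_N)|\le CA^NN!|v|^N$. The argument leading to (\ref{rem}), now with
$R=1/(2AN)$, bounds the remainder of $\Phi(M)$ by $C(4AN|v|)^N$. As $N^N\le e^NN!$,
this proves that $D$ is summable.

We can now do the circle integrals. With the extracted exponentials restored, each
carries the weight
\[
-\frac{e^{-2\kappa B}}{r(i\kappa)G(\kappa)^2}\,\frac{d\kappa}{2\pi i}.
\]
Inside the circles the integrand has only poles of bounded order at the centres.
About the centre $ld$ we may therefore replace $e^{-2\kappa B}$ by $e^{-2ldB}$ times
a Taylor polynomial in $(\kappa-ld)B$. Collect the finitely many terms with
$l_1+\cdots+l_p=\ell$. This gives
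\begin{equation}\label{Tsum}
T=\sum_\ell e^{-2\ell dB}\sum_jB^jT_{\ell j}(t),
\end{equation}
with every $T_{\ell j}$ summable. The sum converges absolutely by (\ref{had}). The
term $\ell=0$ is a single function $T_{00}$. Since $W=0$ at $v=0$, it is $O(1/t)$
for the numerators of $Y_\pm'$ and $1+O(1/t)$ in the other five cases.

\subsection{Extension to the threshold}

All the $T_{\ell j}$ are analytic on one half-plane $\re(e^{i\alpha}t)\ge c$, since
$t_*$ is common to them. By (c), this proves (B) for large $B$ and any $a$.

Now let $a\le0$, so that $B(t)=t+|a|\ln t$ is increasing. Take any $t_2$ with
$B(t_2)>0$, and choose $t_1<t_2$ with $B(t_1)>0$. On the half-plane
$\re(e^{i\alpha}t)\ge t_1\cos\alpha$ we have
\[
\re\big(e^{i\alpha}B(t)\big)\ge
\big[t_1+|a|\ln(t_1\cos\alpha)\big]\cos\alpha-\pi|a|\sin\alpha .
\]
The right side tends to $B(t_1)$ as $\alpha\to0$, so it exceeds $\pi|a|\sin\alpha$
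for small $\alpha$. By (\ref{sbound}) and Hadamard's inequality, the series for $D$,
taken along the fixed ray $\arg\lambda=\alpha$, then converges locally uniformly near
this half-plane. Every $T_{\ell j}$ is therefore analytic on it, and by (c) equals
its Borel sum at $t_2$. Together with (\ref{Tsum}), this completes the proof of (B).

\subsection{Elimination of the Fermi rapidity}

By (\ref{tx}), the equations (\ref{final}) are equivalent at large $t$ to
\begin{equation}\label{elim}
\begin{gathered}
t-(a+s)\ln t+\ln(Y_+Z)=x-(a+s)\ln x,\\
\frac{\dE}{h^2}=-\frac{k^2}{2\pi}\Big(\frac{\pi t}{2}\Big)^{2s}\frac{\Omega}{(Y_+Z)^2}.
\end{gathered}
\end{equation}
Multiply the measure on the $l$th circle by $\zeta^l$. The $\ell$th term of
(\ref{Tsum}) acquires a factor $\zeta^\ell$, and the physical problem is $\zeta=1$.

Let $x$ be large and real, and consider $|t-x|\le1$, $|\zeta|\le e^{dx}$. On the
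$l$th circle $\re\kappa\ge\frac23ld$, so this circle contributes $O(e^{-ldx/4})$ to
$J$. The ray contributes $O(1/x)$. In (\ref{had}), $C$ is bounded and $C'=O(x)$. The
terms containing a circle are therefore exponentially small in total. Thus
$\tau_\pm,Y_\pm,Z$ and $\Omega$ are analytic and equal to $1+O(1/x)$, uniformly on
this domain.

By Rouch\'e's theorem, the first equation in (\ref{elim}) has exactly one solution
$t(x,\zeta)$ with $|t-x|<1$, and it is analytic in $\zeta$. At $\zeta=1$ this is the
physical solution. Indeed, the same estimates show that $h\to\infty$ and $t-x\to0$
as $B\to\infty$, while $h$ is bounded for bounded $B$.

It follows that $x^{-2s}\dE/h^2$ is analytic and uniformly bounded for
$|\zeta|\le e^{dx}$. Its Taylor series converges at $\zeta=1$, and by Cauchy's
estimate the $\ell$th term is at most $Ce^{-\ell dx}$.

We must still identify the Taylor coefficients. At $\zeta=0$ put $x=t+u$. Then
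\[
u-(a+s)\ln(1+u/t)=\ln(Y_+Z),
\]
so $u$ is a convergent power series in $1/t$ and the summable function $\ln(Y_+Z)$.
By (b), $t_0=t(x,0)$ is $x$ plus a summable function of $x$ of order $1/x$.

In (\ref{Tsum}), $\zeta$ occurs only in the combination $\zeta e^{-2dB}$. Implicit
differentiation therefore shows that the $\ell$th Taylor coefficient is
$e^{-2\ell dB(t_0)}$ times a polynomial in $t_0$ and $\ln t_0$. The coefficients of
this polynomial are themselves polynomials in $1/t_0$, in $(t_0/x)^{2s}$, in the
$T_{\ell'j}(t_0)$ and their derivatives, and in the reciprocals of finitely many
fixed summable functions of the form $1+O(1/t_0)$. Also
$e^{-2B(t_0)}/(x^{2a}e^{-2x})$ and $\ln(t_0/x)$ are summable, with limits $1$ and $0$.

By (b), the Taylor coefficient thus has the form shown in (\ref{A}), with summable
functions $e_{\ell ij}$. They are analytic on a half-plane independent of $\ell$, so
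by (c) they all equal their Borel sums beyond a common value of $x$. The series with
$\ell=0$ is the asymptotic expansion of a real function, so its coefficients are
real. Its Borel transform is analytic in both half-planes by (a) and reflection.
This proves (A).

The expansion is unique among expansions of this form with such a tail bound. One
sees this sector by sector, since a Borel sum with zero asymptotic series vanishes.

\section{SUMMARY OF RESULTS}

We now apply (A) and (B) to the six families of \cite{EH}, writing
$[p]=1-e^{-2\pi p\omega}$. The kernels in (i)--(v) are collected in \cite{BBV2}, and
the last is derived in \cite{EH}. As usual $1/\Delta=n-2$ for O($n$) and
$1/\Delta=n$ for SU($n$).

{\bf (i)} O($n$) sigma model $(n\ge3)$:
\[
r=\frac{[\Delta][\frac12]}{[1]},\qquad s=\tfrac12,\qquad a=\Delta-\tfrac12 .
\]

{\bf (ii)} SU($n$) principal chiral model $(n\ge2)$:
\[
r=\frac{[\Delta][1-\Delta]}{[1]},\qquad s=\tfrac12,\qquad a=0 .
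\]

{\bf (iii)} O($n$) Gross-Neveu model $(n>4)$:
\[
r=\frac{[1-2\Delta][\frac12]}{[\frac12-\Delta][1]},\qquad s=0,\qquad a=-\Delta .
\]

{\bf (iv)} SU($n$) chiral Gross-Neveu model $(n\ge2)$:
\[
r=\frac{[1-\Delta]}{[1]},\qquad s=0,\qquad a=-\Delta .
\]

{\bf (v)} O($n$) supersymmetric sigma model $(n>4)$:
\[
r=\frac{[\Delta][1-2\Delta][\frac12]^2}{[\frac12-\Delta][1]^2},\qquad s=\tfrac12,
\qquad a=-\tfrac12 .
\]

{\bf (vi)} $\CP$ supersymmetric sigma model $(n\ge3)$: the kernel is that of (v) with
$\Delta=1/n$. Two multiplets fill the ground state, so $\dE$ is twice the expression
in (\ref{tba}).

\medskip
Statement (A) holds in every case. Statement (B) holds for all $h>m$ in every case
except the O(3) sigma model, where $a=\frac12$ and we have proved it only for large
$h$. In each family $a+s$ equals the ratio $\beta_2/\beta_1^2$ of beta-function
coefficients listed in \cite{EH}, so $1/(\beta_1x)$ is a running coupling at the
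scale $h$.

\section{DETAILED EXAMPLE: THE SUPERSYMMETRIC $\CP$ MODEL}

We illustrate the formulas by computing the first terms of (\ref{A}) for model (vi)
with $n\ge4$. This also checks them against known results.

\subsection{Perturbative sector}

For any kernel with $s=\frac12$, equation (\ref{W}) gives
\[
W=\frac{2y}{\pi t}(a\ln y+b)+O(t^{-2}),\qquad
b=-\frac{g'(0)}{g(0)}=a(\gamma_{\rm E}-1)+\sum_jq_jp_j\ln p_j .
\]
The integral in (\ref{Y}) is $O(t^{-2})$, so Hankel's expansion yields
\[
Y_+=1+\frac1{8\xi t}+O(t^{-2}),\qquad Y_-=1-\frac3{8\xi t}+O(t^{-2}),
\]
and hence $\Omega/Y_+^2=1-1/t+O(t^{-2})$ at $\xi=1$. In (\ref{Z}) we may replace
$f_-$ by $\phi_-$ to this order. We need the integral
\[
\int_0^\infty y^zK_0(y)K_1(y)\,dy
=\frac{2^{z-2}\,\Gamma(\frac z2)^2\,\Gamma(1+\frac z2)^2}{\Gamma(1+z)},
\]
which at $z=1$ has value $\pi^2/8$ and logarithmic derivative
$1-\gamma_{\rm E}-\ln8$. Thus
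\[
Z=1+\frac{b-a(\gamma_{\rm E}-1+\ln8)}{2t}+O(t^{-2}).
\]
Substituting in (\ref{elim}) and using (\ref{tx}), we find
\begin{equation}\label{pert}
\frac{\dE}{h^2}=-\frac{k^2}4\left[\ln\frac hm+(a+\tfrac12)\ln x
+\ln\frac{\sqrt{2\pi}\,(8/e)^a}{e\prod_j\Gamma(1+p_j)^{q_j}}+O(1/x)\right].
\end{equation}
For model (vi) we have $k^2=n/\pi$ and $a=-\frac12$. The duplication formula gives
$\prod_j\Gamma(1+p_j)^{q_j}=2^{-1-2\Delta}\pi^{3/2}\Delta/\sin\pi\Delta$. Including
both multiplets,
\begin{equation}\label{cp}
\dE=-\frac{nh^2}{2\pi}\left[\ln\frac hm-\frac12+\frac2n\ln2
+\ln\Big(\frac n\pi\sin\frac\pi n\Big)+O(1/x)\right].
\end{equation}

\subsection{First non-perturbative sector}

The poles of $\sigma_-$ are the zeros of
\[
r(i\lambda)=\frac{(1+e^{-i\pi(1-2\Delta)\lambda})(1-e^{-2\pi i\Delta\lambda})}
{(1+e^{-i\pi\lambda})^2}.
\]
At $\lambda=1$, $\sigma_-$ has a double zero. This cancels the pole of $X$, so there
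is no term of order $m^2$ in $\dE$. The first pole is simple and lies at
$\kappa=n/(n-2)$, where $1/[r(i\lambda)G(\lambda)^2]$ has residue
\[
\varrho=\frac{\kappa\,(1+e^{-i\pi\kappa})}{i\pi\,G(\kappa)^2}.
\]
To leading order in $1/t$, this pole adds $\eta\varrho e^{-2\kappa B}/(\kappa-\xi)$ to
$Y_\eta$ and $-\varrho e^{-2\kappa B}/\kappa$ to $Z$. The shift it produces in $t$
matters only at the next order in $1/t$. By (\ref{elim}), the first exponential term
in $\dE$ is therefore
\begin{equation}\label{np}
-\frac{nh^2}{\pi}\,\frac{\varrho}{\kappa(\kappa-1)^2}\;
x^{1-\kappa}e^{-2\kappa x}\,\big[1+O(1/x)\big].
\end{equation}

\subsection{Comparison with earlier calculations}

Equation (\ref{pert}) reproduces the general formula (11) of \cite{EH}, and
(\ref{cp}) reproduces their equation (22). Matching with their one-loop result gives
the known mass gap $m/\Lambda_{\overline{\rm MS}}=(n/\pi)\sin(\pi/n)$.

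The power $(m/h)^{2\kappa}$ in (\ref{np}) is one of the unconventional renormalons
found in \cite{MMR} for the kernel (v). Since $1<\kappa\le2$, the imaginary part of
$\varrho$ is non-zero. But $\dE$ is real and (\ref{A}) is an equality. The Borel sum
of the perturbative series must therefore have an imaginary part which cancels that
of (\ref{np}), up to smaller exponentials. This proves that the perturbative series
diverges, and that its two lateral sums differ by a term of exactly this order.

\end{document}
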